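\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\lam}{\mathrm{lam}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\nl}{\mathrm{(nl)}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{Relaxing the single-slip condition without smoothing the slip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the relaxation theorem of Anguige and Dondl for
single-slip strain-gradient plasticity, in both its geometrically linear and its geometrically
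nonlinear form. The plastic distortion is laminated as it stands, by multiplying its Burgers
components by square waves. Only the amplitude of the accompanying displacement is smoothed,
and this amplitude is subject to no constraint. The geometric measure theory of the original
proof is thereby avoided, and all regularity assumptions on the slip patches and on the boundary
of the specimen can be dropped.
\end{abstract}

\section{Introduction}\label{sec:intro}

A ductile crystal resists simultaneous glide on several slip systems, and often meets an imposed
deformation by forming thin lamellae, each with just one active system. Ortiz and Repetto
\cite{OR} explained such patterns by non-convex energy minimisation. Conti and Ortiz \cite{CO}
analysed the limit of infinite latent hardening, where single slip becomes a hard constraint,
both with and without a line energy for the dislocations. Anguige and Dondl \cite{AD} showed
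that the line energy does not prevent fine lamination between Burgers vectors in a common slip
plane, and they computed the effective energy of such laminates. Their theorem is the subject
of this article.

The model is as follows. The crystal occupies an open set $\Omega\subset\R^3$ and has $M$ slip
planes, with unit normals $m_1,\dots,m_M$. Each plane $m_j^\perp$ is spanned by two unit Burgers
vectors $b_{1j},b_{2j}$. We write a plastic distortion as
\begin{equation}\label{beta}
\beta=\sum_{j=1}^M s_j\otimes m_j,\qquad s_j=c_{1j}b_{1j}+c_{2j}b_{2j},
\end{equation}
with measurable \emph{Burgers components} $c_{ij}\colon\Omega\to\R$. Thus $s_j$ is the slip on
the patches where $m_j$ is active, extended by zero to the rest of $\Omega$. The single-slip and
relaxed-slip conditions are
\begin{description}
\item[(SSC)] at almost every point, at most one of the numbers $c_{ij}$ is non-zero;
\item[(RSC)] at almost every point, at most one of the vectors $s_j$ is non-zero.
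\end{description}

Dislocations are counted on each slice $\Omega_{j,t}=\Omega\cap\{x\cdot m_j=t\}$ by a
two-dimensional total variation. For an open subset $U$ of a plane and
$f\in L^1_{\mathrm{loc}}(U;\R^k)$, this is
\begin{equation}\label{TV}
|Df|(U)=\sup\Big\{\int_U f\cdot\dv\phi\ :\ \phi\in C^1_c(U;\R^{k\times2}),\ |\phi|\le1\Big\},
\end{equation}
and we put $|Df|(U)=+\infty$ if $f$ is not locally integrable. Given a line tension
$\sigma\ge0$ and a critical shear stress $\tau\ge0$, set
\[
e_j(f;t)=\sigma|Df|(\Omega_{j,t})+\tau\int_{\Omega_{j,t}}|f|,\qquad
P(\beta)=\sum_{j=1}^M\int_\R e_j(s_j;t)\dd t,
\]
where a term with zero coefficient is omitted.\footnote{The function $e_j(f;\cdot)$ is
measurable by Fubini's theorem, since on every slice the supremum in \eqref{TV} may be taken over
the restrictions of one countable family of fields in $C^1_c(\Omega)$.} Under \textbf{(RSC)}, the
plastic energy $P(\beta)$ is the quantity written
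$\sigma\|\curl_{\mathcal M}\beta\|_\Omega+\tau\int_\Omega|\beta|\dd x$ in \cite{AD}. For a
displacement $u\colon\Omega\to\R^3$, the geometrically linear energy is
\begin{equation}\label{E}
E(u,\beta)=
\begin{cases}
\int_\Omega|(\nabla u-\beta)_\sym|^2\dd x+P(\beta)&\text{if \textbf{(SSC)} holds},\\
+\infty&\text{otherwise}.
\end{cases}
\end{equation}

In words, the main result of \cite{AD} says that a state satisfying only \textbf{(RSC)} can be
replaced by a single-slip state with the same boundary values, at arbitrarily small extra cost,
provided that in the former state each Burgers component is charged separately. This is
Theorem~4.1 of that paper, and Theorem~5.1 is its geometrically nonlinear counterpart. The proof
given there first smooths $\beta$ and then laminates it. Most of the work lies in the smoothing,
because convolution makes neighbouring slip patches overlap, while cutting them back creates
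dislocations. This is handled by means of the structure theorem for sets of finite perimeter, a
covering of the patch boundaries by cylinders and balls, and slicewise $BV$ extension across
$\partial\Omega$. It requires $\Omega$ to be Lipschitz and every patch $\Omega_i$ to satisfy
\begin{equation}\label{reg}
\mathcal H^2(\partial\Omega_i\setminus\mathcal F\Omega_i)=0,
\end{equation}
where $\mathcal F$ denotes the reduced boundary. The later accounts \cite{AD15,ADK} rely on the
same two stages, and we know of no other proof.

Our observation is that $\beta$ need not be smoothed at all. The dislocation energy contains no
derivative across the slip plane, so a rough slip can be multiplied by a square wave in
$x\cdot m_j$, and the plastic energy of the product can be read off exactly. Smoothness is needed
only for the amplitude of the zig-zag displacement which accommodates the laminate. But this
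amplitude enters neither the side condition nor the plastic energy. It may spill from one patch
into the next, and any $L^p$ approximation will do.

We take from \cite{AD} the relaxed energy, the use of bi-layers with a zig-zag displacement, and,
in the nonlinear case, the use of the fact that coplanar slip tensors have zero product. Formula
\eqref{v} below, a fast periodic profile with a slowly varying amplitude, is a standard device in
the theories of laminates and of convex integration; compare \cite{Mu,Na,Th}. No result from these
papers is needed in the proofs.

Section~\ref{sec:lam} constructs the laminate and computes its limiting energy.
Section~\ref{sec:trunc} contains a truncation which makes the slip bounded. The linear theorem
follows in Section~\ref{sec:thm}, and the nonlinear one in Section~\ref{sec:nl}.

\section{Lamination of a rough slip}\label{sec:lam}

Let $h$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $-1$ on $[\frac12,1)$.
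Its primitive $H(t)=\int_0^th$ is Lipschitz, with $0\le H\le\frac12$. We shall use the
Riemann--Lebesgue lemma in the form
\begin{equation}\label{RL}
\lim_{n\to\infty}\int_\R h(nt)g(t)\dd t=0\qquad\text{for all }g\in L^1(\R).
\end{equation}
(For $g\in C^1_c(\R)$ the integral equals $-\frac1n\int H(nt)g'(t)\dd t$, and such $g$ are dense
in $L^1$.) We abbreviate $h_j^n(x)=h(n\,x\cdot m_j)$.

\subsection{The slip}

For $\beta$ as in \eqref{beta} and $n\in\mathbb N$, define the laminate
\begin{equation}\label{betan}
\beta_n=\sum_j s_j^n\otimes m_j,\qquad
s_j^n=(1+h_j^n)\,c_{1j}b_{1j}+(1-h_j^n)\,c_{2j}b_{2j}.
\end{equation}
With $d_j=c_{1j}b_{1j}-c_{2j}b_{2j}$ and $\rho=\sum_{i,j}|c_{ij}|$, we have
\begin{equation}\label{diff}
\beta_n-\beta=\sum_j h_j^n\,d_j\otimes m_j,\qquad |\beta_n|\le2\rho .
\end{equation}
The \emph{laminated plastic energy} is
\[
P_\lam(\beta)=\sum_{j=1}^M\sum_{i=1}^2\int_\R e_j(c_{ij};t)\dd t,
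\]
which is $\sigma\|\curl_{\mathcal M}\beta\|_\lam+\tau\|\beta\|_{1-\lam}$ in the notation of
\cite{AD}.

\begin{proposition}\label{prop:slip}
If $\beta$ satisfies \textbf{(RSC)} and $P_\lam(\beta)<\infty$, then each $\beta_n$ satisfies
\textbf{(SSC)}, and $P(\beta_n)\to P_\lam(\beta)$.
\end{proposition}

\begin{proof}
On the whole of the slice $\Omega_{j,t}$ we have $s_j^n=2c_{1j}b_{1j}$ if $h(nt)=1$, and
$s_j^n=2c_{2j}b_{2j}$ if $h(nt)=-1$. Since $s_j^n$ vanishes wherever $s_j$ does, \textbf{(SSC)}
follows.

For a scalar function $f$ and a constant unit vector $b$, we have $|D(fb)|=|Df|$. Indeed, a test
field $\phi$ for $fb$ yields the test field $\phi^{\mathrm T}b$ for $f$, and a test field $\psi$
for $f$ yields $b\otimes\psi$ for $fb$, with the same integrals in \eqref{TV}. Therefore
\[
e_j(s_j^n;t)=\big(1+h(nt)\big)\,e_j(c_{1j};t)+\big(1-h(nt)\big)\,e_j(c_{2j};t)
\qquad\text{for a.e. }t.
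\]
The functions $e_j(c_{ij};\cdot)$ belong to $L^1(\R)$ by assumption. Integrate in $t$, sum over
$j$ and apply \eqref{RL}.
\end{proof}

\subsection{The zig-zag displacement}

Next we show that an oscillation of the form \eqref{diff} is asymptotically a gradient, however
rough its amplitudes are.

\begin{proposition}\label{prop:disp}
Let $1\le p<\infty$ and $a_1,\dots,a_M\in L^p(\Omega;\R^3)$. There are Lipschitz maps
$v_n\colon\Omega\to\R^3$, compactly supported in $\Omega$, such that
\[
\nabla v_n=\sum_j h_j^n\,a_j\otimes m_j+R_n,\qquad \|v_n\|_{L^p}+\|R_n\|_{L^p}\to0 .
\]
\end{proposition}

\begin{proof}
Choose $w_j^n\in C_c^\infty(\Omega;\R^3)$ with $w_j^n\to a_j$ in $L^p$ as $n\to\infty$. By
starting the sequence with $0$ and repeating each term often enough, we may assume that
$\|\nabla w_j^n\|_{L^p}\le\sqrt n$. Put
\begin{equation}\label{v}
v_n(x)=\frac1n\sum_j H(n\,x\cdot m_j)\,w_j^n(x).
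\end{equation}
Then $v_n\to0$ in $L^p$, and by the product rule
\[
R_n=\sum_j h_j^n\,(w_j^n-a_j)\otimes m_j+\frac1n\sum_j H(n\,x\cdot m_j)\,\nabla w_j^n .
\]
Hence $\|R_n\|_{L^p}\le\sum_j\|w_j^n-a_j\|_{L^p}+M/(2\sqrt n)\to0$.
\end{proof}

\subsection{The limiting energy}

The relaxed energy of \cite{AD} is
\begin{equation}\label{Erel}
E_\rel(u,\beta)=
\begin{cases}
\int_\Omega|(\nabla u-\beta)_\sym|^2\dd x+P_\lam(\beta)&\text{if \textbf{(RSC)} holds},\\
+\infty&\text{otherwise}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:limit}
Let $u\in H^1(\Omega;\R^3)$ and $E_\rel(u,\beta)<\infty$. Then all $c_{ij}$ lie in $L^2(\Omega)$,
and there are Lipschitz maps $v_n$, compactly supported in $\Omega$, such that
$E(u+v_n,\beta_n)\to E_\rel(u,\beta)$.
\end{proposition}

\begin{proof}
At almost every point $\beta=s\otimes m$ with $s\perp m$, so that $|\beta|^2=2|\beta_\sym|^2$. As
$\nabla u$ and $(\nabla u-\beta)_\sym$ are in $L^2$, so is $\beta$. Since $|s_j|\le|\beta|$ and
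$b_{1j},b_{2j}$ are linearly independent, so are the $c_{ij}$. We may thus apply
Proposition~\ref{prop:disp} with $p=2$ and $a_j=d_j$. By \eqref{diff},
\[
\nabla(u+v_n)-\beta_n=\nabla u-\beta+R_n\ \to\ \nabla u-\beta\quad\text{in }L^2 ,
\]
so the elastic energy converges. Proposition~\ref{prop:slip} gives \textbf{(SSC)} and the
convergence of the plastic energy.
\end{proof}

\section{Truncation}\label{sec:trunc}

The theorem of \cite{AD} also asks that the single-slip distortion be bounded. We arrange this by
multiplying $\beta$ by the scalar function
\[
\theta_\delta=\frac1{1+\delta\rho},\qquad\delta>0,
\]
where $\rho=\sum_{i,j}|c_{ij}|$ as before. Note that $0<\theta_\delta\le1$, and that
$\theta_\delta\to1$ pointwise as $\delta\to0$.

\begin{proposition}\label{prop:trunc}
If $\beta$ satisfies \textbf{(RSC)}, then so does $\theta_\delta\beta$. Its Burgers components are
bounded by $1/\delta$, and $P_\lam(\theta_\delta\beta)\le P_\lam(\beta)$.
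\end{proposition}

\begin{proof}
Everything is clear except for the total-variation part of the inequality. Fix $j$ and a slice
$U=\Omega_{j,t}$, and let $f_i=c_{ij}|_U$. By \textbf{(RSC)}, for a.e.\ $t$ we have
$\theta_\delta c_{ij}=\theta f_i$ a.e.\ on $U$, where $\theta=(1+\delta|f_1|+\delta|f_2|)^{-1}$. So
it suffices to prove
\begin{equation}\label{contr}
\sum_{i=1}^2|D(\theta f_i)|(U)\le\sum_{i=1}^2|Df_i|(U),
\end{equation}
and we may assume that the right-hand side is finite.

If $f_1,f_2$ are smooth, then $\theta$ is locally Lipschitz and
$|\nabla\theta|\le\delta\theta^2\sum_i|\nabla f_i|$ a.e. Since $\delta\theta\sum_i|f_i|=1-\theta$,
the product rule gives
\begin{equation}\label{pointwise}
\sum_i|\nabla(\theta f_i)|\le\big(\theta+\theta(1-\theta)\big)\sum_i|\nabla f_i|
\le\sum_i|\nabla f_i|\qquad\text{a.e.}
\end{equation}
In general, take test fields $\phi_1,\phi_2$ as in \eqref{TV}, supported in an open set
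$U'\subset\subset U$. Let $f_i^\eta$ be standard mollifications of $f_i$, and let $\theta^\eta$ be
the corresponding factor. Moving the convolution onto the test field in \eqref{TV} shows that
$\int_{U'}|\nabla f_i^\eta|\le|Df_i|(U)$ for small $\eta$. Integration by parts and
\eqref{pointwise} then yield
\[
\sum_i\int_{U'}\theta^\eta f_i^\eta\,\dv\phi_i\le\sum_i|Df_i|(U).
\]
As $\eta\to0$, the functions $\theta^\eta f_i^\eta$ are bounded by $1/\delta$ and converge a.e.\ to
$\theta f_i$. Passing to the limit and taking the supremum over $\phi_1,\phi_2$ gives
\eqref{contr}.
\end{proof}

\section{The relaxation theorem}\label{sec:thm}

We can now state and prove \cite[Theorem~4.1]{AD}, without its hypotheses on $\partial\Omega$ and
on the slip patches.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^3$ be open, let $u\in H^1(\Omega;\R^3)$, and let $\beta$ satisfy
\textbf{(RSC)} with $E_\rel(u,\beta)<\infty$. For every $\ep>0$ there exist $u_\ep\in H^1$ and
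$\beta_\ep\in L^\infty$ such that $\beta_\ep$ satisfies \textbf{(SSC)}, $u_\ep-u$ has compact
support in $\Omega$, and
\[
E(u_\ep,\beta_\ep)\le E_\rel(u,\beta)+\ep .
\]
In particular, $u_\ep$ satisfies every Dirichlet condition that $u$ does.
\end{theorem}

\begin{proof}
We know from Proposition~\ref{prop:limit} that $\beta\in L^2$, so $\theta_\delta\beta\to\beta$ in
$L^2$ by dominated convergence. By Proposition~\ref{prop:trunc}, we can therefore fix $\delta$ with
$E_\rel(u,\theta_\delta\beta)\le E_\rel(u,\beta)+\ep/2$. Apply Proposition~\ref{prop:limit} to
$(u,\theta_\delta\beta)$, and take $u_\ep=u+v_n$ and $\beta_\ep=(\theta_\delta\beta)_n$ with $n$
large. By \eqref{diff}, $|\beta_\ep|\le2\theta_\delta\rho\le2/\delta$.
\end{proof}

\begin{remark}\label{rem:weak}
One can also arrange that $(u_\ep,\beta_\ep)\wk(u,\beta)$ in $H^1\times L^2$ as $\ep\to0$. In the
proof, take $\delta\le\ep$, and then $n\ge1/\ep$ so large that
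$\|v_n\|_{L^2}+\|R_n\|_{L^2}\le\ep$. We have $\beta_\ep=\theta_\delta\beta_n$, so
$|\beta_\ep-\beta_n|\le2(1-\theta_\delta)\rho\to0$ in $L^2$. Moreover, $\beta_n\wk\beta$ by
\eqref{diff}, \eqref{RL} and Fubini's theorem. Hence $\beta_\ep\wk\beta$ and
$\nabla(u_\ep-u)=\beta_\ep-\theta_\delta\beta+R_n\wk0$.
\end{remark}

\begin{remark}
Since \eqref{reg} is no longer required, $\inf E\le\inf E_\rel$ for any Dirichlet data, with both
infima taken over all $H^1$ displacements attaining the data and all measurable slips. Like the
original, the theorem is an upper bound, and does not identify $E_\rel$ as the lower
semicontinuous envelope of $E$.
\end{remark}

\begin{remark}
As in \cite{AD}, no dislocations have been charged on $\partial\Omega$. To charge them, extend the
$c_{ij}$ by zero and replace each slice by the whole plane containing it. The proofs are unchanged.
\end{remark}

\section{The geometrically nonlinear model}\label{sec:nl}

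In the multiplicative model the elastic strain is $(I+\nabla u)(I-\beta)$. Let $\Omega$ be bounded,
let $1\le p<\infty$, and let $W\colon\R^{3\times3}\to[0,\infty)$ be continuous, with
\begin{equation}\label{growth}
-k_1+k_2|A|^p\le W(A)\le K_1+K_2|A|^p
\end{equation}
for positive constants $k_1,k_2,K_1,K_2$. The energies $E^\nl$ and $E^\nl_\rel$ are obtained from
\eqref{E} and \eqref{Erel} on replacing the elastic term by
$\int_\Omega W\big((I+\nabla u)(I-\beta)\big)\dd x$. The same construction now gives
\cite[Theorem~5.1]{AD}, again without regularity hypotheses.

\begin{theorem}\label{thm:nl}
Let $\Omega\subset\R^3$ be bounded and open, let $W$ be as above, let $u\in W^{1,p}(\Omega;\R^3)$,
and let $\beta$ satisfy \textbf{(RSC)} with $E^\nl_\rel(u,\beta)<\infty$. For every $\ep>0$ there
exist $u_\ep\in W^{1,p}$ and $\beta_\ep\in L^\infty$ such that $\beta_\ep$ satisfies
\textbf{(SSC)}, $u_\ep-u$ has compact support in $\Omega$, and
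\[
E^\nl(u_\ep,\beta_\ep)\le E^\nl_\rel(u,\beta)+\ep .
\]
\end{theorem}

\begin{proof}
The functional $A\mapsto\int_\Omega W(A)\dd x$ is continuous on $L^p$. This follows from
\eqref{growth} and dominated convergence, since every convergent sequence in $L^p$ has a
subsequence which converges a.e.\ and has a majorant in $L^p$.

Put $F=I+\nabla u\in L^p$. The lower bound in \eqref{growth} gives $F(I-\beta)\in L^p$, whence
$F\beta\in L^p$. Consequently
\[
F(I-\theta_\delta\beta)=F-\theta_\delta F\beta\ \to\ F(I-\beta)\quad\text{in }L^p
\text{ as }\delta\to0 .
\]
By Proposition~\ref{prop:trunc} we may therefore assume, at a cost of $\ep/2$, that the $c_{ij}$
are bounded. The laminates $\beta_n$ are then uniformly bounded, and we can apply
Proposition~\ref{prop:disp} with $a_j=Fd_j\in L^p$. By \eqref{diff},
\[
I+\nabla(u+v_n)=F(I+\beta_n-\beta)+R_n .
\]
At almost every point, $\beta$ and $\beta_n$ both have the form $s\otimes m$ with $s\perp m$, for
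one and the same $m$. Thus $\beta\beta_n=\beta_n\beta_n=0$, so that
$(I+\beta_n-\beta)(I-\beta_n)=I-\beta$ and
\[
\big(I+\nabla(u+v_n)\big)(I-\beta_n)=F(I-\beta)+R_n(I-\beta_n)\ \to\ F(I-\beta)
\quad\text{in }L^p .
\]
Together with Proposition~\ref{prop:slip}, this shows that
$E^\nl(u+v_n,\beta_n)\to E^\nl_\rel(u,\beta)$. Take $(u_\ep,\beta_\ep)=(u+v_n,\beta_n)$ with $n$
large.
\end{proof}

\begin{remark}
Finite energy controls $Fs_j$ in $L^p$, but not its two summands $c_{ij}Fb_{ij}$ separately. This
is why we truncate by a common scalar factor. For Theorem~\ref{thm:main} alone, one could equally
well cut each $c_{ij}$ off at a fixed height, as is done in \cite{AD}.
\end{remark}

\begin{remark}
When the nonlinear theorem is recalled in \cite{ADK}, weak convergence in $W^{1,1}\times L^1$ is
added to the conclusion. Our pairs satisfy $\beta_\ep=\theta_\delta\beta_n$ and
$\nabla(u_\ep-u)=\theta_\delta F(\beta_n-\beta)+R_n$, where $\beta_n$ is the laminate of the
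untruncated slip. The argument of Remark~\ref{rem:weak} therefore gives this further property
whenever $(1+|\nabla u|)\,|\beta|\in L^1$. We do not claim it without that condition.
\end{remark}

\end{document}
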